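\documentclass[10pt,a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rep}[1]{\langle #1\rangle}

\title[Hochschild cohomology and defect groups]{Hochschild cohomology does not determine the defect groups of a block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E40, 20C20, 20J06, 20D15}
\keywords{Hochschild cohomology; Batalin-Vilkovisky algebra; defect group; stable equivalence of Morita type; $p$-group.}

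\begin{document}

\begin{abstract}
For every prime $p$, we construct finite $p$-groups with abelianisations of different orders whose modular group algebras have isomorphic Hochschild cohomology, as Batalin-Vilkovisky algebras. Consequently, this structure determines neither the defect groups of a block nor its number of characters of height zero, and it does not classify group algebras of $p$-groups up to stable equivalence of Morita type.
\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild cohomology of a block $B$ of a finite group algebra is closely related to the defect groups of $B$. Its Krull dimension is their rank (see \cite{L99}), and Kessar and Linckelmann proved in \cite{KL} that only finitely many Hilbert series occur for blocks of a given defect. Moreover, $\HH^*(B)$ is much more than a graded algebra. It carries the Gerstenhaber bracket, for which $\HH^1(B)$ is a Lie algebra, and Tradler showed in \cite{Tr} that this bracket comes from a Batalin-Vilkovisky (BV) operator. By a theorem of K\"onig, Liu and Zhou \cite{KLZ}, the BV structure, taken modulo the projective centre, is invariant under stable equivalences of Morita type. This leads to the question of whether the BV algebra $\HH^*(B)$ determines the defect groups of $B$, or at least their abelianisation.

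The group algebra of a $p$-group $G$ in characteristic $p$ is a block with defect group $G$, so the question contains the modular isomorphism problem (surveyed in \cite{M}). For $p=2$, Garc\'ia-Lucas, Margolis and del R\'io found in \cite{GMR} non-isomorphic groups with isomorphic group algebras, and hence with the same Hochschild cohomology. Such groups necessarily have the same abelianisation. For odd $p$ the modular isomorphism problem is still open (see \cite{Tu}). As far as we know, no pair of blocks with isomorphic BV algebras was known to have non-isomorphic defect groups for an odd prime, or to have defect groups with different abelianisations for any prime.

We shall give such pairs for all primes. The first group is a direct product $W\times C$, where $W$ is a wreath product and $C$ is cyclic, and the second is a non-split central extension of $W$ by $C$. We compare their Hochschild cohomology using the product formula of Siegel and Witherspoon \cite{SW} and the description of the BV operator in \cite{LiuZ,BKL}. Three ingredients of the construction have appeared before in other contexts. Embedding a central subgroup in a larger cyclic group in order to simplify cohomology is a finite version of the circle technique used by Leary in \cite{Le}. Central extensions in which commuting elements have commuting lifts are those that are governed by the Bogomolov multiplier \cite{Bo,JM}. Finally, such extensions of groups of the form $1+J$, with $J$ a nilpotent ring, were studied in \cite{GJJ}. What we need in addition is a section that is multiplicative on commuting pairs, together with a group in which the other pairs do not contribute to the cup product.

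The results are stated in Section \ref{sec:question}, and the facts that we use on Hochschild cohomology are collected in Section \ref{sec:general}. In Section \ref{sec:wreath} we give conditions under which a central extension of a wreath product has the same Hochschild cohomology as the direct product. In Section \ref{sec:groups} we construct an extension that satisfies them and has a larger derived subgroup.

Throughout, $p$ is a prime and $k$ is an algebraically closed field of characteristic $p$. We write $\Ho^*(G)$ for $\Ho^*(G,k)$, and $G'$ for the derived subgroup of $G$.

\section{The question studied in this paper}\label{sec:question}

\subsection{The invariants involved}

Let $G$ be a finite group. The algebra $kG$ is symmetric, and we always use the symmetrising form that takes the coefficient of the identity element. The associated BV operator $\Delta\colon\HH^n(kG)\to\HH^{n-1}(kG)$ satisfies
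\[ [a,b]=\pm\bigl(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\bigr) \]
for homogeneous $a$ and $b$, where the sign depends only on the degrees \cite{Tr}. An \textbf{isomorphism of BV algebras} is an isomorphism of graded $k$-algebras that commutes with $\Delta$. It then preserves the Gerstenhaber bracket, and in particular the Lie algebra structure on $\HH^1$.

We shall also consider the \textbf{K\"ulshammer ideals} $T_n(kG)^\perp$ of the centre $\HH^0(kG)$. Here $T_n(kG)$ is the space of elements whose $p^n$-th power is a sum of additive commutators. By \cite{Ku}, the ideal $T_n(kG)^\perp$ is spanned by the sums $\sum_{g^{p^n}\in\mathcal K}g$, where $\mathcal K$ runs over the conjugacy classes of $G$.

\subsection{The main result}

\begin{thm}\label{thm:main}
For every prime $p$, there exist finite $p$-groups $G$ and $H$ of the same order with the following properties.
\begin{enumerate}[(1)]
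\item There is an isomorphism of BV algebras $\HH^*(kG)\cong\HH^*(kH)$, which maps $T_n(kG)^\perp$ onto $T_n(kH)^\perp$ for all $n$.
\item The graded algebras $\Ho^*(G)$ and $\Ho^*(H)$ are isomorphic.
\item $|G:G'|=p\,|H:H'|$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sec:wreath} and \ref{sec:groups}. We first derive the consequences for blocks.

\begin{cor}\label{cor:blocks}
For every prime $p$ and every $n\geqslant1$, there exist blocks $B_0,\ldots,B_n$ of finite group algebras over $k$, whose Hochschild cohomology rings are isomorphic as BV algebras, and such that:
\begin{enumerate}[(1)]
\item their defect groups have abelianisations of pairwise different orders;
\item $B_j$ has $p^j$ times as many irreducible characters of height zero as $B_0$;
\item no two of them are stably equivalent of Morita type or derived equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
Set $G_j=G^j\times H^{n-j}$ and $B_j=kG_j$. Le and Zhou proved in \cite{LeZ} that the K\"unneth map $\HH^*(A_1)\ot\HH^*(A_2)\to\HH^*(A_1\ot A_2)$ is an isomorphism of BV algebras when $A_1$ and $A_2$ are finite-dimensional symmetric algebras. Hence the BV algebra $\HH^*(B_j)$ does not depend on $j$. The block $B_j$ has defect group $G_j$, and its characters of height zero are the linear characters. Since $|G_j:G_j'|=p^j|G_0:G_0'|$, we obtain (1) and (2).

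The largest commutative quotient of $B_j$ has dimension $|G_j:G_j'|$, so the $B_j$ are pairwise non-isomorphic. By a theorem of Linckelmann \cite{L96}, two group algebras of finite $p$-groups over $k$ that are stably equivalent of Morita type are isomorphic. Derived equivalent selfinjective algebras are stably equivalent of Morita type by \cite{Ri}, and (3) follows.
\end{proof}

\section{General facts on the Hochschild cohomology of a group algebra}\label{sec:general}

In this section $X$ is any finite group.

\subsection{The cup product}

The algebra $\HH^*(kX)$ is isomorphic to $\Ho^*(X,kX)$, where $X$ acts on $kX$ by conjugation. Given a class $a$ and an element $h\in X$, we may restrict $a$ to $C_X(h)$ and take the coefficient of $h$. This gives a class $a_h\in\Ho^*(C_X(h))$. By Shapiro's lemma, we thus identify $\HH^*(kX)$ with the space of families
\begin{equation}\label{eq:families}
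(a_h)_{h\in X},\qquad a_h\in\Ho^*(C_X(h)),\qquad a_{ghg^{-1}}=g_*(a_h)\ \text{ for all }g,h\in X,
\end{equation}
where $g_*$ is induced by conjugation. In degree $0$, the family $(a_h)$ is the central element $\sum_h a_hh$.

The formula of Siegel and Witherspoon \cite[Theorem 5.1]{SW} for the cup product then reads
\begin{equation}\label{eq:product}
(ab)_h=\sum_{(h_1,h_2)}\tr_{C_X(h_1)\cap C_X(h_2)}^{C_X(h)}\bigl(\res(a_{h_1})\res(b_{h_2})\bigr).
\end{equation}
The sum is over representatives of the orbits of $C_X(h)$, acting by simultaneous conjugation, on the pairs $(h_1,h_2)$ with $h_1h_2=h$. Both restrictions are to $C_X(h_1)\cap C_X(h_2)$, which is the stabiliser of the pair.

\subsection{The BV operator}

Let $h$ be a central element of a finite group $K$, and let $\mu_h\colon\Z\times K\to K$ be the homomorphism $(n,g)\mapsto h^ng$. If $\iota$ is the standard generator of $\Ho^1(\Z)$, the K\"unneth formula allows us to define an operator $\Delta_h$ of degree $-1$ on $\Ho^*(K)$ by
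\[ \mu_h^*(a)=1\times a+\iota\times\Delta_h(a). \]
By \cite{BKL} (see also \cite{LiuZ}), the BV operator of $kX$ is given on the families \eqref{eq:families} by
\begin{equation}\label{eq:bv}
(\Delta a)_h=\Delta_h(a_h).
\end{equation}
Other conventions multiply the right hand side by a sign that depends only on the degree, and this has no effect on our arguments. We shall use the following properties of $\Delta_h$, for which see also \cite{BKL}.

\begin{lemma}\label{lemma:delta}
Let $h$ be a central element of a finite group $K$.
\begin{enumerate}[(a)]
\item We have $\Delta_h(ab)=\Delta_h(a)b+(-1)^{|a|}a\Delta_h(b)$.
\item If $\pi\colon K\to L$ is a surjective homomorphism, then $\Delta_h\pi^*=\pi^*\Delta_{\pi(h)}$.
\item If $\xi\in\Ho^1(K)=\operatorname{Hom}(K,k)$, then $\Delta_h(\xi)=\xi(h)$.
\item Let $\eta\in\Ho^2(K)$ be the class of a central extension $\hat K$ of $K$ by $\Z/p$. If $h$ lifts to a central element of $\hat K$, then $\Delta_h(\eta)=0$.
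\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\mu_h^*$ is multiplicative and $\iota^2=0$. Parts (b) and (c) are immediate from the definition. In (d), a central lift of $h$ defines a homomorphism $\Z\times\hat K\to\hat K$ that covers $\mu_h$ and is the identity on $\Z/p$. The pullback of $\hat K$ along $\mu_h$ is therefore $\Z\times\hat K$, that is, $\mu_h^*(\eta)=1\times\eta$.
\end{proof}

\section{Central extensions of wreath products}\label{sec:wreath}

Fix a finite $p$-group $E$. Let $A$ be the additive group of $\F_pE$, on which $E$ acts by left multiplication, and set $W=A\rtimes E$. The image in $E$ of an element $x\in W$ is denoted by $\bar x$. Let $C=\rep{c}$ be a cyclic group of order $p^3$.

We say that a central extension $1\to C\to X\to W\to1$ is \textbf{admissible} if the following three conditions hold.
\begin{enumerate}[({A}1)]
\item There is a homomorphism $\zeta\colon X\to\Z/p^2$ with $\zeta(c)=1$.
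\item There is a central extension $\hat X$ of $X$ by $\Z/p$ in which the preimage of $C$ is cyclic, and in which commuting elements of $X$ have commuting lifts.
\item There is a set-theoretic section $s\colon W\to X$ such that, for all $x,y\in W$,
\begin{enumerate}[(i)]
\item $\zeta(s(x))$ is divisible by $p$;
\item $s(yxy^{-1})=s(y)s(x)s(y)^{-1}$;
\item $s(xy)=s(x)s(y)$ whenever $\bar x$ and $\bar y$ commute in $E$.
\end{enumerate}
\end{enumerate}
The direct product $W\times C$ is admissible, with $\hat X=W\times\Z/p^4$, the section $x\mapsto(x,1)$ and a homomorphism $\zeta$ that vanishes on $W$. We shall prove that Hochschild cohomology does not distinguish it from the other admissible extensions.

\begin{thm}\label{thm:admissible}
Let $X$ be an admissible extension of $W$ by $C$. Then there is an isomorphism of BV algebras $\HH^*(k[W\times C])\cong\HH^*(kX)$ that preserves the K\"ulshammer ideals. Moreover, the graded algebras $\Ho^*(W\times C)$ and $\Ho^*(X)$ are isomorphic.
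\end{thm}

\subsection{Vanishing of transfers}

The next lemma is the reason for working in a wreath product.

\begin{lemma}\label{lemma:transfer}
Let $x,y\in W$, and assume that $\bar x$ and $\bar y$ do not commute. Then the transfer $\Ho^*(C_W(x)\cap C_W(y))\to\Ho^*(C_W(xy))$ is zero.
\end{lemma}

\begin{proof}
Set $K=C_W(x)\cap C_W(y)$, and let $L$ be the subgroup of $E$ generated by $\bar x\bar y$ and the image of $K$. All the elements of $L$ commute with $\bar x\bar y$, whereas $\bar x$ does not. Therefore $\bar x\notin L$.

Consider the element $u=\sum_{l\in L}l$ of $A$, which has order $p$. Since $A$ is abelian and the stabiliser of $u$ in $E$ is $L$, an element $w\in W$ commutes with $u$ if and only if $\bar w\in L$. Thus $u$ commutes with $xy$ and with $K$, but not with $x$. In particular $u\notin K$, and $C_W(xy)$ contains the direct product $K\times\rep{u}$.

The restriction from $K\times\rep u$ to $K$ is surjective, and its composite with the transfer is multiplication by $p$. Hence the transfer from $K$ to $K\times\rep u$ is zero, and the result follows by transitivity.
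\end{proof}

\subsection{Cohomology of the subgroups that contain $C$}

Let $X$ be an admissible extension. We denote by $\xi\in\Ho^1(X)$ the reduction of $\zeta$ modulo $p$, and by $\eta\in\Ho^2(X)$ the class of $\hat X$. We use the same letters for their restrictions to subgroups. Since $\xi$ is inflated from a cyclic group of order $p^2$, we have $\xi^2=0$, even when $p=2$.

Let $R$ be the tensor product of an exterior algebra on a generator $\xi$ of degree $1$ and a polynomial algebra on a generator $\eta$ of degree $2$. For a subgroup $K$ of $W$, let $K_X$ be its preimage in $X$.

\begin{lemma}\label{lemma:LH}
For every subgroup $K$ of $W$, inflation and the cup product define an isomorphism of graded algebras
\[ \theta_K\colon\Ho^*(K)\ot R\longrightarrow\Ho^*(K_X). \]
Under these isomorphisms, the restriction, transfer and conjugation maps between the groups $K_X$ become $\res\ot\id$, $\tr\ot\id$ and $g_*\ot\id$.
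\end{lemma}

\begin{proof}
The map $\theta_K$ is a morphism of algebras because $\xi^2=0$. By (A1) and (A2), the classes $\xi$ and $\eta$ have non-zero restrictions to $C$. As $C$ is cyclic of order $p^3$, they induce an isomorphism $R\cong\Ho^*(C)$. The Leray-Hirsch theorem, applied to the central extension $1\to C\to K_X\to K\to1$, now shows that $\theta_K$ is bijective.

Inflation commutes with restriction and conjugation. It also commutes with the transfer for $K\leqslant L\leqslant W$, since $C$ is contained in both $K_X$ and $L_X$. The classes $\xi$ and $\eta$ are restricted from $X$, so they are preserved by restriction and conjugation, and the transfer is linear with respect to them by Frobenius reciprocity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:admissible}}

The last assertion of the theorem is Lemma \ref{lemma:LH} with $K=W$. For the rest, we shall describe $\HH^*(kX)$ and its operations in terms that do not involve $X$.

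\medskip

\paragraph{\bfseries The underlying space}
Each element of $X$ can be written uniquely as $s(x)\gamma$ with $x\in W$ and $\gamma\in C$. Since $C$ is central, $X$ acts on itself by conjugation through $W$. By (A3)(ii), an element $y\in W$ sends $s(x)\gamma$ to $s(yxy^{-1})\gamma$. It follows that
\[ C_X(s(x)\gamma)=C_W(x)_X. \]
By \eqref{eq:families} and Lemma \ref{lemma:LH}, we may therefore identify $\HH^*(kX)$ with the graded space $\mathcal H$ of all families
\[ (a_{x,\gamma})_{x\in W,\,\gamma\in C},\qquad a_{x,\gamma}\in\Ho^*(C_W(x))\ot R,\qquad a_{yxy^{-1},\gamma}=(y_*\ot\id)(a_{x,\gamma}). \]
The space $\mathcal H$ does not depend on $X$.

\medskip

\paragraph{\bfseries The cup product}
Apply \eqref{eq:product} with $h=s(w)\gamma$. The pairs that occur have the form $(s(x)\gamma_1,s(y)\gamma_2)$ with $xy=w$. The group $C_X(h)$ acts on them through the action of $C_W(w)$ on the pairs $(x,y)$, leaving $\gamma_1$ and $\gamma_2$ unchanged. By Lemma \ref{lemma:LH}, the transfer attached to such a pair is $\tr_{C_W(x)\cap C_W(y)}^{C_W(w)}\ot\id$.

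If $\bar x$ and $\bar y$ do not commute, this transfer is zero by Lemma \ref{lemma:transfer}. If they commute, then $s(x)s(y)=s(w)$ by (A3)(iii), so the product of the pair is $h$ precisely when $\gamma_1\gamma_2=\gamma$. Hence
\[ (ab)_{w,\gamma}=\sum_{(x,y)}\ \sum_{\gamma_1\gamma_2=\gamma}\bigl(\tr_{C_W(x)\cap C_W(y)}^{C_W(w)}\ot\id\bigr)\bigl((\res\ot\id)(a_{x,\gamma_1})\,(\res\ot\id)(b_{y,\gamma_2})\bigr), \]
where $(x,y)$ runs over representatives of the $C_W(w)$-orbits of pairs with $xy=w$ and $\bar x\bar y=\bar y\bar x$. This product on $\mathcal H$ does not depend on $X$.

\medskip

\paragraph{\bfseries The BV operator}
Let $h=s(x)c^i$, and view $\Delta_h$ as an operator on $\Ho^*(C_W(x))\ot R$. By Lemma \ref{lemma:delta}(a) it is a graded derivation, and by Lemma \ref{lemma:delta}(b) it restricts to $\Delta_x$ on $\Ho^*(C_W(x))$. By Lemma \ref{lemma:delta}(c) and (A3)(i),
\[ \Delta_h(\xi)=\xi(s(x))+i\,\xi(c)=i. \]
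By (A2), a lift of $h$ is central in the preimage of $C_X(h)$ in $\hat X$, so that $\Delta_h(\eta)=0$ by Lemma \ref{lemma:delta}(d). These values determine $\Delta_h$, and they depend only on $x$ and $i$. In view of \eqref{eq:bv}, the BV operator on $\mathcal H$ does not depend on $X$.

\medskip

\paragraph{\bfseries The K\"ulshammer ideals}
In degree $0$, a family $(a_{x,\gamma})$ is the central element $\sum a_{x,\gamma}\,s(x)\gamma$. The conjugacy classes of $X$ are the sets $s(\mathcal K)\gamma$, where $\mathcal K$ is a conjugacy class of $W$. By (A3)(iii) we have $(s(x)\gamma)^{p^n}=s(x^{p^n})\gamma^{p^n}$. The elements that span $T_n(kX)^\perp$ therefore correspond to elements of $\mathcal H$ that do not depend on $X$.

\medskip

As $W\times C$ is admissible, this completes the proof. \qed

\section{An admissible extension with a larger derived subgroup}\label{sec:groups}

We now choose $E$, and prove the following result.

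\begin{prp}\label{prop:H}
There exist a finite $p$-group $E$ and an admissible extension $H$ of $W=\F_pE\rtimes E$ by $C$ such that $|H'|=p\,|W'|$.
\end{prp}

\subsection{The group $E$ and its central extension}

Let $U$ be the free $\Z/p^2$-module with basis $e_1,e_2,e_3,e_4$. In its tensor algebra, write $[x,y]=xy-yx$, and set
\[ \rho=[e_1,e_2]+[e_3,e_4]. \]
Consider the graded nilpotent ring
\[ J=U\oplus U^{\ot2}\oplus U^{\ot3}/(U\ot\rho+\rho\ot U), \]
in which all products of degree at least $4$ are zero. Then $\hat E=1+J$ is a finite $p$-group. Since $J\rho=\rho J=0$, the element $z=1+\rho$ is central of order $p^2$, and $z^j(1+\alpha)=1+\alpha+j\rho$ for $\alpha\in J$. We define
\[ E=\hat E/\rep z. \]

\begin{lemma}\label{lemma:Ehat}
\begin{enumerate}[(a)]
\item The element $z$ belongs to $\hat E'$.
\item Two elements of $\hat E$ whose images in $E$ commute already commute in $\hat E$.
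\end{enumerate}
\end{lemma}

\begin{proof}
For $g=1+\alpha$ and $h=1+\beta$ we have
\begin{equation}\label{eq:commutator}
ghg^{-1}h^{-1}=1+[\alpha,\beta]\,g^{-1}h^{-1}.
\end{equation}

(a) Taking $\alpha\in U$ and $\beta\in U^{\ot2}$ shows that $\hat E'$ contains $1+t$ for every $t$ in the span of $[U,U^{\ot2}]$. For $x,y\in U$, the commutator of $1+x$ and $1+y$ is $1+[x,y]-[x,y](x+y)$, and
\[ [x,y](x+y)=[x,yx]-[y,xy]. \]
Hence $1+[x,y]\in\hat E'$, and so $z=(1+[e_1,e_2])(1+[e_3,e_4])\in\hat E'$.

(b) The images of $1+\alpha$ and $1+\beta$ commute if and only if $[\alpha,\beta]=t\rho$ for some $t\in\Z/p^2$. We must show that $t=0$. Let $x=\sum x_ie_i$ and $y=\sum y_ie_i$ be the components of degree $1$ of $\alpha$ and $\beta$, so that $[x,y]=t\rho$. The minors $m_{ij}=x_iy_j-x_jy_i$ with $i<j$ are then zero, except for $m_{12}=m_{34}=t$. The identities
\[ x_im_{jl}-x_jm_{il}+x_lm_{ij}=0\qquad(i<j<l) \]
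give $tx=0$, and similarly $ty=0$. If $t$ were non-zero, then $x$ and $y$ would lie in $pU$. This would give $t\rho=[x,y]=0$, a contradiction.
\end{proof}

\subsection{A class function that is additive on commuting pairs}

Set $V=U/pU$. We still write $\rho$ for the image of $\rho$ in $V\ot V$, which is a tensor of rank $4$.

\begin{lemma}\label{lemma:tensor}
Let $x\in V$ be non-zero and let $v\in V\ot V$. If $x\ot v-v\ot x$ belongs to $V\ot\rho+\rho\ot V$, then $v$ is a linear combination of $\rho$ and $x\ot x$.
\end{lemma}

\begin{proof}
Write $x\ot v-v\ot x=a\ot\rho+\rho\ot b$, and let $\pi\colon V\to V/\F_px$ be the projection. Applying $\pi\ot\id\ot\pi$ gives
\[ \pi(a)\ot(\id\ot\pi)(\rho)=-(\pi\ot\id)(\rho)\ot\pi(b). \]
The tensors $(\id\ot\pi)(\rho)$ and $(\pi\ot\id)(\rho)$ have rank $3$. If $\pi(a)\neq0$, contracting the first two factors of the left hand side with linear forms produces all of $V/\F_px$, whereas on the right hand side it produces only multiples of $\pi(b)$. Therefore $\pi(a)=0$, and then $\pi(b)=0$.

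Write $a=\lambda x$ and $b=\mu x$. Then $x\ot(v-\lambda\rho)=(v+\mu\rho)\ot x$, and this tensor must be of the form $x\ot u\ot x$ with $u\in V$. Thus $v-\lambda\rho=u\ot x$ and $v+\mu\rho=x\ot u$, so that
\[ (\lambda+\mu)\rho=x\ot u-u\ot x. \]
The right hand side has rank at most $2$, so both sides are zero. Hence $u$ is a multiple of $x$, and $v=\lambda\rho+u\ot x$ has the required form.
\end{proof}

\begin{lemma}\label{lemma:f}
There is a map $f\colon\hat E\to\Z/p^2$ that is constant on conjugacy classes, and such that $f(z)=p$ and $f(gh)=f(g)+f(h)$ whenever $g$ and $h$ commute.
\end{lemma}

\begin{proof}
For $g=1+\alpha\in\hat E$, let $g_1\in V$ and $g_2\in V\ot V$ be the reductions modulo $p$ of the components of $\alpha$ of degrees $1$ and $2$. We have
\[ (gh)_1=g_1+h_1\qquad\text{and}\qquad(gh)_2=g_2+h_2+g_1\ot h_1. \]
Moreover, by \eqref{eq:commutator},
\begin{equation}\label{eq:comm2}
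(ghg^{-1}h^{-1})_1=0\qquad\text{and}\qquad(ghg^{-1}h^{-1})_2=g_1\ot h_1-h_1\ot g_1.
\end{equation}
Consider the normal subgroups $M=\{g\,;\,g_1=0\}$ and, for each line $\ell$ in $V$, $M_\ell=\{g\,;\,g_1\in\ell\}$. The sets $M$ and $M_\ell\setminus M$ form a partition of $\hat E$, and $m\mapsto m_2$ is a homomorphism on $M$.

Fix a linear form $\lambda_0$ on $V\ot V$ with $\lambda_0(\rho)=1$, and define $f_0\colon M\to\Z/p^2$ by $f_0(m)=p\lambda_0(m_2)$. By \eqref{eq:comm2}, this homomorphism is invariant under conjugation by $\hat E$.

Now let $\ell=\F_px$ be a line, and set $S_\ell=\{x\ot y-y\ot x\,;\,y\in V\}$. The tensor $x\ot x$ is not in $S_\ell$. The tensor $\rho$ is not in $S_\ell+\F_p(x\ot x)$, since it has a non-zero image in $(V/\ell)\ot(V/\ell)$. We may therefore choose a linear form $\lambda_\ell$ on $V\ot V$ such that
\[ \lambda_\ell(S_\ell)=0,\qquad\lambda_\ell(\rho)=1,\qquad\lambda_\ell(x\ot x)=\lambda_0(x\ot x). \]
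The subgroup $N_\ell=\{m\in M\,;\,\lambda_\ell(m_2)=0\}$ has index $p$ in $M$, and by \eqref{eq:comm2} it contains the commutator of any element of $M_\ell$ with any element of $\hat E$. Consequently $N_\ell$ is normal in $\hat E$, and $M_\ell/N_\ell$ is a central subgroup of order $p^2$ of $\hat E/N_\ell$. The homomorphism $m\mapsto p\lambda_\ell(m_2)$ from $M/N_\ell$ to $\Z/p^2$ extends to $M_\ell/N_\ell$. We obtain a homomorphism $f_\ell\colon M_\ell\to\Z/p^2$ that is invariant under conjugation by $\hat E$.

Define $f=f_0$ on $M$ and $f=f_\ell$ on $M_\ell\setminus M$. This is a class function, and $f(z)=p$. Let $g$ and $h$ be commuting elements. If both lie in $M$, then $f(gh)=f(g)+f(h)$ because $f_0$ is a homomorphism. Otherwise, \eqref{eq:comm2} shows that $g_1$ and $h_1$ span a line $\ell$, so that $g$, $h$ and $gh$ lie in $M_\ell$. It is then enough to prove that $f$ agrees with $f_\ell$ on these three elements.

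This is true by definition for those that are not in $M$. Let $m$ be one that is in $M$. It commutes with one of the three that is not, say $b$, and $x=b_1$ spans $\ell$. Since $m_1=0$, the component of degree $3$ of the relation $bm=mb$, reduced modulo $p$, says that
\[ x\ot m_2-m_2\ot x\in V\ot\rho+\rho\ot V. \]
By Lemma \ref{lemma:tensor}, $m_2$ is a combination of $\rho$ and $x\ot x$. The forms $\lambda_0$ and $\lambda_\ell$ agree on these two tensors, and therefore $f(m)=f_0(m)=f_\ell(m)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:H}}

Set $\hat W=A\rtimes\hat E$, where $\hat E$ acts on $A=\F_pE$ through $E$. Then $z$ is central in $\hat W$ and $\hat W/\rep z=W$. We regard $f$ as a function on $\hat W$ by composing it with the projection onto $\hat E$.

Let $\hat C=\rep{\hat c}$ be cyclic of order $p^4$. We form the central product in which $z$ is identified with $\hat c^{\,p^2}$, and a quotient of it:
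\[ \hat H=(\hat W\times\hat C)/\rep{(z,\hat c^{\,-p^2})},\qquad H=\hat H/\rep{\hat c^{\,p^3}}. \]
Both $\hat W$ and $\hat C$ embed in $\hat H$. The image $c$ of $\hat c$ in $H$ is central of order $p^3$, and $H/\rep c=W$. The image of $\hat W$ in $H$ is $\hat W/\rep{z^p}$, and the image of $z$ is $c^{p^2}$. Let us check that $H$ is admissible.

\medskip

\paragraph{\bfseries Condition (A1)}
The quotient of $H$ by the image of $\hat W$ is cyclic of order $p^2$, generated by the image of $c$. This gives the homomorphism $\zeta$, and $\zeta$ vanishes on the image of $\hat W$.

\medskip

\paragraph{\bfseries Condition (A2)}
The preimage of $C$ in $\hat H$ is the cyclic group $\hat C$. Take two commuting elements of $H$, with lifts $\hat x\hat c^{\,i}$ and $\hat y\hat c^{\,j}$, where $\hat x,\hat y\in\hat W$. The commutator of these lifts is that of $\hat x$ and $\hat y$. It lies in $\rep z$, because the images of $\hat x$ and $\hat y$ in $W$ commute. Its image in $\hat E$ is trivial by Lemma \ref{lemma:Ehat}(b). Since $\rep z$ embeds in $\hat E$, the two lifts commute.

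\medskip

\paragraph{\bfseries Condition (A3)}
For $x\in W$, choose a lift $\hat x\in\hat W$ and set
\[ s(x)=\hat x\,c^{-pf(\hat x)}\in H. \]
This makes sense because $c^p$ has order $p^2$. It does not depend on the lift, because $f(z\hat x)=f(\hat x)+p$ and $z=c^{p^2}$ in $H$. We have $\zeta(s(x))=-pf(\hat x)$, which proves (i). Property (ii) holds because $f$ is a class function. If $\bar x$ and $\bar y$ commute, then the images of $\hat x$ and $\hat y$ in $\hat E$ commute by Lemma \ref{lemma:Ehat}(b). Hence $f(\hat x\hat y)=f(\hat x)+f(\hat y)$ by Lemma \ref{lemma:f}, and (iii) follows since $\hat x\hat y$ is a lift of $xy$.

\medskip

Finally, since $c$ is central, $H'$ is the image of $\hat W'$ in $H$. By Lemma \ref{lemma:Ehat}(a), $\hat W'$ contains $\rep z$. Therefore $\hat W'/\rep z=W'$ and $H'\cong\hat W'/\rep{z^p}$, so that $|H'|=p\,|W'|$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

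Let $W$ and $H$ be as in Proposition \ref{prop:H}, and set $G=W\times C$. Both groups have order $p^3|W|$. Parts (1) and (2) follow from Theorem \ref{thm:admissible}. Since $G'=W'$ and $|H'|=p\,|W'|$, we also have (3). \qed

\begin{rmk}
The classes $\xi$ and $\eta$ have coefficients in $\F_p$, so the isomorphism in Theorem \ref{thm:main} is defined over $\F_p$ and exists over every field of characteristic $p$. The algebras $kG$ and $kH$ themselves are not isomorphic, and so these groups are not counterexamples to the modular isomorphism problem.
\end{rmk}

\begin{rmk}
Two questions are left open. The Lie algebra $\HH^1(kG)$ also has a $p$-power map, which is a further invariant under stable equivalences of Morita type \cite{BR}, and we have not determined whether our isomorphism preserves it. Also, the blocks in Corollary \ref{cor:blocks} all have the same defect, and we do not know whether blocks of different defects can have isomorphic Hochschild cohomology rings.
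\end{rmk}

\end{document}
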